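\documentclass[11pt]{amsart}
\usepackage[left=3.4cm,right=3.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Sym}{\mathfrak{S}}

\title{Euler numbers of finite Coxeter groups by counting leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite Coxeter group $W$ acts on the maximal chains of its intersection lattice, and the
number $K(W)$ of orbits is an Euler number when $W$ is a symmetric group. Josuat-Vergès
determined $K(W)$ for every $W$ by induction on parabolic subgroups, the hardest case being
type $D$. We give a simpler proof. Types $A$, $B$ and $D$ are read from a single family of
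binary trees, and the type $D$ formula comes from counting leaves. The exceptional types
follow from one recursion, obtained by orienting the line of each chain.
\end{abstract}

\maketitle

\section{Introduction}

The Euler numbers $T_0,T_1,\ldots=1,1,1,2,5,16,61,272,1385,\ldots$ are given by
\[
  f(z)=\sec(z)+\tan(z)=\sum_{n\geq 0}T_n\frac{z^n}{n!}.
\]
André \cite{andre} met them while counting alternating permutations, and they solve many
other problems about the symmetric group (see \cite{survey}).

Some of these problems make sense in any finite Coxeter group. One is to find the size of the
largest descent class, which was done by Springer \cite{springer}. Another starts from
Stanley's theorem \cite[Theorem~7.7]{stanley} that $\Sym_{n+1}$ has $T_n$ orbits on the
maximal chains of partitions of an $(n+1)$-element set. Replacing set partitions with
intersections of reflecting hyperplanes, Josuat-Vergès \cite{jv1} attached a number of orbits
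$K(W)$ to each finite Coxeter group $W$, and proved the following.

\begin{theo}\label{main}
We have $K(A_n)=T_n$, $K(B_n)=T_{n+1}$ and, for $n\geq2$,
\[
  K(D_n)=\begin{cases}
     2T_{n+1}-(n+1)T_n & \text{if $n$ is odd,}\\
     2T_{n+1}-nT_n     & \text{if $n$ is even.}
  \end{cases}
\]
The number $K(I_2(m))$ is $1$ for odd $m$ and $2$ for even $m$. The other irreducible groups
give:
\[
  \begin{array}{c|cccccc}
    W    & H_3 & H_4 & F_4 & E_6 & E_7 & E_8\\ \hline
    K(W) & 4   & 12  & 16  & 82  & 768 & 4056
  \end{array}
\]
If $W=W_1\times\dots\times W_r$ has rank $n$, and $W_i$ has rank $n_i$, then
\begin{equation}\label{eqproduct}
  K(W)=\binom{n}{n_1,\dots,n_r}K(W_1)\cdots K(W_r).
\end{equation}
\end{theo}

The proof in \cite{jv1} determines the orbits of lines and their stabilizers, and deduces a
recursion on maximal parabolic subgroups. This recursion does not close for $D_n$ with $n$
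odd, so an auxiliary sequence is introduced. Type $D$ then requires three recursions, and the
types $A$, $B$, $D$ together require four differential equations.

The purpose of this article is to give a simpler proof of Theorem~\ref{main}. For the types
$A$, $B$, $D$, the only recursion we need is the classical one for $T_n$. The orbits are binary
trees in type $A$, and binary trees with a marked leaf in type $B$. In type $D$, the sibling of
the marked leaf must not be a leaf, which leaves $2T_{n+1}-(n+1)T_n$ possibilities. When $n$ is
even, each tree moreover has exactly one leaf that counts twice, and this adds $T_n$. For the
six exceptional groups, a five-sentence argument with half-lines replaces the study of lines
and stabilizers.

Several ingredients are known. The trees are those of Foata and Schützenberger \cite{fs} and
Stanley \cite{stanley}. Sundaram \cite{sundaram} showed that $\Sym_n\times\Sym_1$ has $T_{n+1}$
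orbits on maximal chains of partitions. The closest earlier work is the sequel \cite{jv2} of
\cite{jv1}, where the orbits in types $A$ and $B$ are described by trees. Our way of removing
signs is the switching operation for signed graphs \cite{zaslavsky}. The number of cherries,
which appears in Proposition~\ref{count}, is computed in \cite[Section~2.1]{bona} with a
differential equation. The product formula, the treatment of the two symmetric vertices of
$E_6$ and the final additions are as in \cite{jv1}. To our knowledge, the argument for type $D$
is new. None of these results is assumed: we rely only on the textbook facts recalled in the
next section.

\section{Definitions}

Let $W$ be a finite reflection group of rank $n$, acting on a Euclidean space $V$ of
dimension $n$. A \emph{flat} is an intersection of reflecting hyperplanes.

\begin{defi}
A \emph{maximal chain} is a sequence of flats $V=C_0\supset C_1\supset\dots\supset C_n=\{0\}$
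where $C_k$ has codimension $k$. We write $\M(W)$ for the set of maximal chains, and
$K(W)=\#(\M(W)/W)$.
\end{defi}

Thus each $C_k$ is the intersection of $C_{k-1}$ with one reflecting hyperplane. We call
$C_{n-1}$ the \emph{line} of the chain.

Fix a closed chamber $R$, with simple reflections $S$ and longest element $w_0$. For $s\in S$,
let $W_{(s)}$ be the subgroup generated by $S\setminus\{s\}$, and let $\rho_s$ be the edge of
the cone $R$ that it fixes. We use two standard facts.
\begin{itemize}
\item[(a)] Each half of a one-dimensional flat is $W$-conjugate to exactly one $\rho_s$. The
stabilizer of the half-line $\rho_s$ is $W_{(s)}$, and the reflecting hyperplanes containing
$\rho_s$ are those of $W_{(s)}$. See \cite[Sections~1.12 and~1.15]{humphreys}.
\item[(b)] The involution $\sigma=-w_0$ preserves $R$, so it permutes the unit simple roots and
the edges $\rho_s$ according to an automorphism of the Coxeter graph. It is the identity for
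$H_3$, $H_4$, $F_4$, $E_7$, $E_8$, and it is the nontrivial automorphism for $A_5$ and $E_6$.
See \cite[Exercise~4.10]{bjorner}.
\end{itemize}
The group $W_{(s)}$ acts on $\rho_s^\perp$. By (a), intersecting with $\rho_s^\perp$ identifies
the chains of $\M(W)$ whose line contains $\rho_s$ with the elements of $\M(W_{(s)})$.

\begin{defi}
A \emph{tree of size $n$} is a rooted tree with $n$ internal vertices, each having two unordered
children, and $n+1$ unlabelled leaves. The internal vertices are labelled $1,\dots,n$,
increasingly towards the root. A \emph{pointed tree} is a tree with one marked leaf. Both are
considered up to isomorphism.
\end{defi}

A \emph{cherry} is a pair of sibling leaves, and a leaf is \emph{lone} if it is not in a cherry.
The \emph{branches} of a pointed tree are the subtrees hanging from the path between the root
and the marked leaf. Every unmarked leaf is in exactly one branch.

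\section{The general method}

The two propositions of this section will be needed only for reducible groups and for the six
exceptional ones.

\begin{prop}\label{product}
For $W=W_1\times\dots\times W_r$, an orbit in $\M(W)$ amounts to an orbit in each $\M(W_i)$
together with a word in which each letter $i$ occurs $n_i$ times. Hence \eqref{eqproduct} holds.
\end{prop}

\begin{proof}
A flat of $W$ is a direct sum of flats of the $W_i$, and each step of a maximal chain shrinks
exactly one summand. So the chain is equivalent to the word recording these summands, together
with a maximal chain for each $W_i$. The group $W$ preserves the word and acts independently on
the $r$ chains.
\end{proof}

\begin{prop}\label{orient}
Let $n\geq1$ and $\Omega_s=\M(W_{(s)})/W_{(s)}$. Then $K(W)$ is the number of orbits of the
involution $\sigma$ on the disjoint union $\Omega=\bigsqcup_{s\in S}\Omega_s$. In particular,
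if $\sigma$ is the identity,
\begin{equation}\label{eqsum}
  K(W)=\sum_{s\in S}K(W_{(s)}).
\end{equation}
\end{prop}

\begin{proof}
An \emph{oriented chain} is a pair $(C,\rho)$, where $C\in\M(W)$ and $\rho$ is one of the two
halves of the line of $C$. By (a), each $W$-orbit of oriented chains contains pairs
$(C,\rho_s)$ for exactly one $s$, and these pairs form one $W_{(s)}$-orbit. So $\Omega$ is the
set of $W$-orbits of oriented chains. The map $-1$ commutes with $W$, fixes each chain and
exchanges its two orientations, so $\M(W)/W$ is the quotient of $\Omega$ by $-1$. Since
$w_0\in W$, the maps $-1$ and $\sigma$ act in the same way on $\Omega$.
\end{proof}

\section{The case by case resolution}

Let $X=\{0,1,\dots,n\}$. The letter $\Pi$ stands for a maximal chain $(\pi_0,\dots,\pi_n)$ of
partitions of $X$: the blocks of $\pi_0$ are singletons, and $\pi_k$ is obtained from
$\pi_{k-1}$ by merging two blocks.

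\subsection{\texorpdfstring{Case of $A_n$}{Case of An}}

The flats of $A_n=\Sym_X$ are the partitions of $X$. The blocks occurring in a chain $\Pi$ form
a tree: the leaves are the singletons, and the block created at step $k$ is the vertex $k$,
whose children are the two merged blocks. So $\Pi$ is the same thing as a tree of size $n$ with
leaves named by the elements of $X$. Forgetting the names, we see that $K(A_n)$ is the number
$t_n$ of trees of size $n$.

We have $t_0=t_1=1$. For $n\geq1$, remove the root of a tree of size $n+1$ and order the two
subtrees. They are distinct, since at least one of them carries a label. This gives
\[
  2t_{n+1}=\sum_{k=0}^n\binom nk t_k\,t_{n-k}.
\]
The numbers $T_n$ obey the same recursion because $2f'=1+f^2$. Therefore $K(A_n)=T_n$.

\subsection{\texorpdfstring{Case of $B_n$}{Case of Bn}}

An element of $B_n$ is a product $\varepsilon u$, where $u\in\Sym_n$ permutes the coordinates
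$x_1,\dots,x_n$ of $\mathbb{R}^n$ and $\varepsilon\in\{\pm1\}^n$ changes their signs. With the
convention $x_0=0$, the reflecting hyperplanes are $x_i=\pm x_j$ for $0\leq i<j\leq n$.

For a partition $\pi$ of $X$, let $F(\pi)$ be the flat where $x_i=x_j$ whenever $i$ and $j$ are
in the same block. Call the block containing $0$ the \emph{zero block}, and the other ones
\emph{nonzero}. The indicator vectors of the nonzero blocks form a basis of $F(\pi)$. So $F$
sends each $\Pi$ to a chain $F(\Pi)\in\M(B_n)$, and
\begin{equation}\label{signs}
  \varepsilon F(\pi)=F(\pi)\iff\varepsilon\text{ is constant on each nonzero block of }\pi.
\end{equation}
Besides, $i$ and $j$ are in the same block of $\pi$ if and only if $|x_i|=|x_j|$ on all of
$F(\pi)$. This condition ignores signs, and $uF(\Pi)=F(u\Pi)$, so that
\begin{equation}\label{perm}
  \varepsilon u\,F(\Pi)=F(\Pi')\implies u\Pi=\Pi'.
\end{equation}
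Marking the leaf $0$ and forgetting the other names identifies the $\Sym_n$-orbits of chains
$\Pi$ with the pointed trees of size $n$.

\begin{prop}\label{typeb}
The map $F$ induces a bijection from the pointed trees of size $n$ to $\M(B_n)/B_n$.
\end{prop}

\begin{proof}
It is injective by \eqref{perm}. For surjectivity, take $C\in\M(B_n)$ and suppose that, after
some sign changes, $C_0,\dots,C_{k-1}$ are $F(\pi_0),\dots,F(\pi_{k-1})$. The flat $C_k$ is cut
out of $C_{k-1}$ by an equation $x_i=\pm x_j$. If $i$ and $j$ are in the same block of
$\pi_{k-1}$, this block is nonzero and the equation is $x_i=-x_j$, which we can replace with
$x_i=x_0$. So we may assume that $i$ and $j$ are in different blocks, and that the block of $i$
is nonzero. Negating the coordinates in this block if necessary, the equation becomes
$x_i=x_j$, and $C_0,\dots,C_{k-1}$ do not move by \eqref{signs}. Now $C_k=F(\pi_k)$, where
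$\pi_k$ merges the blocks of $i$ and $j$. We conclude by induction on $k$.
\end{proof}

In a pointed tree of size $n$, add $1$ to all labels and turn the marked leaf into a vertex
labelled $1$ with two leaves as children. This is a bijection onto the trees of size $n+1$,
since in any such tree the children of the vertex $1$ are leaves. Therefore $K(B_n)=T_{n+1}$.

\subsection{\texorpdfstring{Case of $D_n$}{Case of Dn}}

Let $n\geq2$. The group $D_n$ has index $2$ in $B_n$, and consists of the $\varepsilon u$ where
$\varepsilon$ has an even number of minus signs. Its reflecting hyperplanes are $x_i=\pm x_j$
for $1\leq i<j\leq n$. They are permuted by $B_n$, so $\M(D_n)$ is a union of $B_n$-orbits in
$\M(B_n)$. Such an orbit splits into two $D_n$-orbits if its stabilizers are contained in $D_n$,
and is a single $D_n$-orbit otherwise. The pointed tree tells which orbits occur and which ones
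split.

\begin{prop}\label{typed}
Consider a chain $\Pi$ and its pointed tree.
\begin{itemize}
\item[(i)] We have $F(\Pi)\in\M(D_n)$ if and only if the marked leaf is lone.
\item[(ii)] The stabilizer of $F(\Pi)$ in $B_n$ is contained in $D_n$ if and only if every
branch has an even number of leaves.
\end{itemize}
\end{prop}

\begin{proof}
(i) If the zero block of $\pi$ is $\{0,i\}$, no hyperplane of $D_n$ containing $F(\pi)$ involves
$x_i$. These hyperplanes cannot force $x_i=0$, so $F(\pi)$ is not a flat of $D_n$. In all other
cases it is one, since the vanishing of two or more coordinates is expressed by the equations
$x_i=\pm x_j$ between them. Finally, a block $\{0,i\}$ occurs in $\Pi$ exactly when the leaf $0$
is in a cherry.

(ii) If $\varepsilon u$ fixes $F(\Pi)$, then $u$ does by \eqref{perm}, hence so does
$\varepsilon$. As $u\in D_n$, only the sign changes fixing $F(\Pi)$ matter. By \eqref{signs},
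they are the $\varepsilon$ that are constant on every nonzero block occurring in $\Pi$, that is,
on the leaves of every branch. All of them lie in $D_n$ if and only if every branch has an even
number of leaves.
\end{proof}

The condition in (ii) implies the one in (i), because a marked leaf in a cherry gives a branch
with one leaf. So $K(D_n)$ is the sum of the two numbers below.

\begin{prop}\label{count}
Among the pointed trees of size $n$:
\begin{itemize}
\item[(i)] there are $2T_{n+1}-(n+1)T_n$ whose marked leaf is lone;
\item[(ii)] there are $T_n$ whose branches all have an even number of leaves if $n$ is even,
and there is none if $n$ is odd.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $\ell$ and $c$ be the total numbers of lone leaves and of cherries in the $T_n$ trees of
size $n$. The internal vertices being labelled, two leaves of a tree give the same pointed tree
if and only if they form a cherry. So we want $\ell$, and counting leaves and pointed trees gives
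\[
  \ell+2c=(n+1)T_n,\qquad \ell+c=T_{n+1}.
\]
Hence $\ell=2T_{n+1}-(n+1)T_n$.

(ii) The branches have $n$ leaves in total, so $n$ must be even. In this case, every tree of
size $n$ has an odd number of leaves. An internal vertex with an odd number of leaves below it
has exactly one child with the same property. Going down from the root through these children is
thus the unique way to reach a leaf while leaving only even branches aside. So each of the $T_n$
trees has exactly one suitable marking.
\end{proof}

This proves the formula for $K(D_n)$. For example, the five trees of size $4$ are
\begin{gather*}
  ((((\bullet\,\bullet)_1\circ)_2\circ)_3\ast)_4,\qquad
  (((\bullet\,\bullet)_1(\bullet\,\bullet)_2)_3\ast)_4,\qquad
  (((\bullet\,\bullet)_1\ast)_2(\bullet\,\bullet)_3)_4,\\
  (((\bullet\,\bullet)_1\ast)_3(\bullet\,\bullet)_2)_4,\qquad
  (((\bullet\,\bullet)_2\ast)_3(\bullet\,\bullet)_1)_4,
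\end{gather*}
where $\circ$ and $\ast$ are the lone leaves, and $\ast$ is the one that counts twice. We read
$K(D_4)=7+5=12$. The next values are $K(D_5)=26$, $K(D_6)=178$ and $K(D_7)=594$.

\subsection{Remaining cases}

A maximal chain of $I_2(m)$ is determined by its line, which is an axis of symmetry of the
regular $m$-gon. These axes form one orbit if $m$ is odd, and two if $m$ is even.

From now on, we write direct products by juxtaposition and evaluate them with
\eqref{eqproduct}. In the graph of $E_6$, let $s_1,\dots,s_5$ be a path and let $s_6$ be joined
to $s_3$. We count the orbits of $\sigma$ in Proposition~\ref{orient}.
\begin{itemize}
\item It exchanges $\Omega_{s_1}$ with $\Omega_{s_5}$, and $\Omega_{s_2}$ with $\Omega_{s_4}$.
This gives $K(D_5)+K(A_1A_4)=26+25$ orbits.
\item It exchanges the two factors $A_2$ of $W_{(s_3)}=A_2A_2A_1$, hence two letters in the word
of Proposition~\ref{product}. So it has no fixed point in $\Omega_{s_3}$, which gives
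$\frac12K(A_2A_2A_1)=15$ orbits.
\item By (b), it acts on $\rho_{s_6}^\perp$ as the negative of the longest element of
$W_{(s_6)}=A_5$. So it acts on flats as this element does, and fixes $\Omega_{s_6}$ pointwise.
This gives $K(A_5)=16$ orbits.
\end{itemize}
The total is $K(E_6)=82$. The five other groups satisfy \eqref{eqsum}, and deleting the vertices
of their graphs in turn gives:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|r}
 W & \text{subgroups }W_{(s)} & \text{values }K(W_{(s)}) & K(W)\\ \hline
 H_3 & I_2(5),\ A_1A_1,\ A_2 & 1,\ 2,\ 1 & 4\\ \hline
 H_4 & H_3,\ I_2(5)A_1,\ A_1A_2,\ A_3 & 4,\ 3,\ 3,\ 2 & 12\\ \hline
 F_4 & B_3,\ A_1A_2,\ A_1A_2,\ B_3 & 5,\ 3,\ 3,\ 5 & 16\\ \hline
 E_7 & D_6,\ A_6,\ A_1A_5,\ A_1A_2A_3, & 178,\ 61,\ 96,\ 120, & \\
     & A_2A_4,\ A_1D_5,\ E_6 & 75,\ 156,\ 82 & 768\\ \hline
 E_8 & D_7,\ A_7,\ A_1A_6,\ A_1A_2A_4, & 594,\ 272,\ 427,\ 525, & \\
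     & A_3A_4,\ A_2D_5,\ A_1E_6,\ E_7 & 350,\ 546,\ 574,\ 768 & 4056
\end{array}
\]
This completes the proof of Theorem~\ref{main}.

\section{Final remarks}

The auxiliary number $\bar d_n$ of \cite{jv1} counts the orbits on $\M(D_n)$ of the group
generated by $D_n$ and the graph automorphism $x_n\mapsto-x_n$. This group is $B_n$, so
$\bar d_n$ is the number $\ell$ of lone leaves. The two parts of Proposition~\ref{count} are
therefore the formulas for $\bar d_n$ and $K(D_n)-\bar d_n$, each of which is obtained in
\cite{jv1} from a differential equation.

The generating function in type $D$ follows at once. By Proposition~\ref{count}, it is
$(2-z)f'(z)-f(z)+\sec(z)$ without its terms of degree $0$ and $1$, which are $2$ and $0$. Since
$f'(z)=1/(1-\sin(z))$, we get
\[
  \sum_{n\geq2}K(D_n)\frac{z^n}{n!}=\frac{2\sin(z)-z}{1-\sin(z)}-\tan(z).
\]
Its even and odd parts are the two series given in \cite[Section~4.3]{jv1}.

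\end{document}
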